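\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pic}{Pic}

\title[Deviation inequalities for the 2D Coulomb gas]{Deviation inequalities
for the 2D Coulomb gas: the full range of temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berman proved non-asymptotic deviation inequalities for the linear statistics
of the 2D Coulomb gas at inverse temperature $\beta\le1$, where $\beta=1$ is
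the determinantal case, and left the range $1<\beta\le2$ open. We show that,
for two or more particles, the inequalities hold exactly when $\beta\le2$. The
error term is $O(1/N)$, with an explicit constant, whenever the equilibrium
measure has finite entropy. For $\beta\le1$ we find the best error term for
every $N$; it vanishes on the round sphere. For every $\beta>0$ we find the
optimal coefficient of the Dirichlet norm in the sub-Gaussian inequality. The
main tool is a pointwise bound for the Coulomb energy in terms of a Bergman
function, which also applies to $\beta$-ensembles on compact Riemann surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ unit charges in $\C$, confined by an exterior potential $V$. At
inverse temperature $\beta>0$ their positions have a density proportional to
\[
|\Delta(z)|^{2\beta}e^{-\beta\sum_iV(z_i)},\qquad
\Delta(z):=\prod_{i<j}(z_i-z_j),
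\]
with respect to Lebesgue measure $d\lambda^{\otimes N}$. In this normalization
$\beta=1$ is determinantal, and $\beta=2$ gives the bosonic Laughlin state at
filling fraction $1/2$. We look for bounds on the deviations of the linear
statistic
\[
U_N:=\frac1N\sum_{i=1}^Nu(z_i)
\]
which hold for every $N$ and every $u$ of finite Dirichlet energy, with an
error independent of $u$.

\subsection{The setting}

As in \cite{B}, take $V=(N+p)\phi$ with $p=2/\beta-1$, and put
\[
m:=\beta(N+p)=\beta(N-1)+2,\qquad
Z_{N,\beta}[\phi]:=\int_{\C^N}|\Delta|^{2\beta}e^{-m\sum_i\phi(z_i)}
d\lambda^{\otimes N}.
\]
Let $\psi_0:=\log(1+|z|^2)$ and $\mu_0:=\pi^{-1}e^{-2\psi_0}d\lambda$. Under
stereographic projection $\mu_0$ is the uniform measure on the sphere, and
$\phi=\psi_0$ gives the rotation invariant gas.

We always assume that $\phi:\C\to(-\infty,\infty]$ is \emph{admissible}: it is
lower semicontinuous, it is finite on a set of positive area, and
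$\phi-\psi_0$ is bounded below. Test functions are real and belong to
$H^1(\C)$, the space of $u\in L^2_{\rm loc}$ with
\[
\|u\|^2:=\frac1{4\pi}\int_\C|\nabla u|^2d\lambda<\infty .
\]
The free energy is the infimum over probability measures
\[
\cF(\phi+u):=\inf_\mu\Big(-\frac12\iint\log|z-z'|^2\,\mu\otimes\mu
+\int(\phi+u)\,\mu\Big),
\]
interpreted as in Sections \ref{s:pot} and \ref{s:compact}. For $u=0$ the
minimizer is the equilibrium measure $\mu_\phi$. We write
$\bar u:=\langle u,\mu_\phi\rangle$, and
$D(\mu):=\int\log(\mu/\mu_0)\,\mu\in[0,\infty]$ for the relative entropy.

\subsection{Main results in the plane}

\subsubsection{The case $\beta\le2$}

Define
\begin{equation}\label{eq:eps}
\varepsilon_{N,\beta}[\phi]:=\frac1{mN}\log
\frac{Z_{N,\beta}[\psi_0]}{Z_{N,\beta}[\phi]}+\cF(\psi_0)-\cF(\phi)
+\frac{3(\beta-1)_+}{2m}.
\end{equation}

\begin{thm}\label{t:main}
Let $0<\beta\le2$. For every $N\ge1$ and $u\in H^1(\C)$,
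\begin{equation}\label{eq:main}
\frac1{mN}\log\E\big(e^{-mNU_N}\big)\le-\cF(\phi+u)+\cF(\phi)
+\varepsilon_{N,\beta}[\phi].
\end{equation}
The error term satisfies
\begin{equation}\label{eq:error}
\varepsilon_{N,\beta}[\phi]\le\frac{D(\mu_\phi)+10}{m}
\le\frac{D(\mu_\phi)+10}{\beta N}.
\end{equation}
\end{thm}

Since $\phi$ may depend on $N$, the theorem applies to any $V$ for which
$V/(N+p)$ is admissible. This includes $V=N\phi$ when
$\phi\ge(1+\delta)\psi_0-C$ and $N\ge p/\delta$.

\begin{cor}[Sub-Gaussian inequality]\label{c:gauss}
Let $0<\beta\le2$, $N\ge1$, and let $u\in H^1(\C)$ be non-constant. Then
\[
\log\E\big(e^{N(U_N-\bar u)}\big)\le\frac N{2m}\|u\|^2
+mN\varepsilon_{N,\beta}[\phi],
\]
and for $\delta>0$,
\[
\PP\big(|U_N-\bar u|>\delta\big)\le
2\exp\Big(-mN\Big(\frac{\delta^2}{2\|u\|^2}
-\varepsilon_{N,\beta}[\phi]\Big)\Big).
\]
In particular, for $\phi=\psi_0$ and $0<\beta\le1$ there is no error term:
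\begin{equation}\label{eq:onofri}
\log\E\exp\sum_{i=1}^N\big(u(z_i)-\bar u\big)\le
\frac{N}{2(\beta(N-1)+2)}\,\|u\|^2 .
\end{equation}
\end{cor}

\subsubsection{The case $\beta\ge2$}

At lower temperatures the inequality survives if the factor $m$ is kept at its
value $2N$ for $\beta=2$.

\begin{thm}\label{t:cold}
Let $\beta\ge2$ and suppose that $\mu_\phi\le\Lambda\mu_0$. For every $N\ge1$
and $u\in H^1(\C)$,
\[
\frac1{2N^2}\log\E\big(e^{-2N^2U_N}\big)\le-\cF(\phi+u)+\cF(\phi)
+\frac{\beta(\log\Lambda+4)}{2N}.
\]
\end{thm}

\subsubsection{Sharpness}

\begin{thm}\label{t:sharp}
Fix $N\ge1$ and $\beta>0$. Suppose that $\phi$ is finite and continuous at some
point of $\C$.
\begin{enumerate}
\item If $\beta\le1$, then $\varepsilon_{N,\beta}[\phi]$ is the smallest
constant for which \eqref{eq:main} holds for all $u$. If $1<\beta\le2$, it
exceeds the smallest constant by at most $3(\beta-1)/(2m)$.
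\item If $\beta>2$ and $N\ge2$, then no finite constant makes \eqref{eq:main}
true for all $u$.
\item If $\mu_\phi/\mu_0$ is bounded, then
\[
\sup_{u\in H^1(\C)}\Big(\log\E\big(e^{N(U_N-\bar u)}\big)
-\frac\kappa2\|u\|^2\Big)<\infty
\quad\Longleftrightarrow\quad
\kappa\ge\max\Big\{\frac Nm,\frac12\Big\}.
\]
\end{enumerate}
\end{thm}

We do not determine the best additive constant for $1<\beta\le2$; see Section
\ref{s:outlook}.

\subsection{Comparison with previous results}

Theorem 1.1 of Berman \cite{B} is the inequality \eqref{eq:main} for
$\beta\le1$, with an error term that agrees with \eqref{eq:eps} at $\beta=1$.
In \cite[\S6.2]{B} he shows that the version with $V=N\phi$ fails for
$\beta>2$, quadratic $\phi$ and large $N$, and he asks what happens for
$1<\beta\le2$. Theorem \ref{t:main} extends his theorem to that range, endpoint
included. It also improves it for $\beta\le1$ in two ways.
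\begin{itemize}
\item In \cite{B} the case $\beta<1$ is reduced to $\beta=1$ by H\"older's
inequality. For $N\ge2$ this gives an error strictly larger than
\eqref{eq:eps}, which does not vanish at $\psi_0$.
\item The explicit error bound of \cite{B} has order $N^{-1}\log N$. The order
$N^{-1}$ is obtained there for regular potentials and droplets, with a
non-explicit constant, from the expansions of \cite{LS,BBNY}. The bound
\eqref{eq:error} needs only finite entropy.
\end{itemize}

For $N=1$, \eqref{eq:onofri} is Onofri's inequality \cite{On}. For $\beta=1$ it
is due to Berman \cite{B2,B3}, after work of Fang \cite{Fang}. At general
$\beta$ there are concentration bounds in terms of the Lipschitz norm
\cite{CHM}, and fine fluctuation estimates for smoother test functions
\cite{LS2,BBNY,Ser}. These are not uniform on balls of $H^1$. For $\beta=1$ and
regular analytic potentials with connected droplet, a complete expansion of the
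partition function is now available \cite{BHWY}.

For $\beta\le1$ we follow the geodesic convexity strategy of \cite{B2,B3}. The
convexity is an instance of Berndtsson's theorem \cite{Bn}, applied on the
symmetric product of the sphere, and we derive it from H\"ormander's estimate.
Chafa\"i \cite{Cha} combines that estimate with the antisymmetry of $\Delta$ at
$\beta=1$. Boursier and Lebl\'e \cite{BL} have recently announced the existence
of a fluid phase for the gas. We have not been able to consult their paper, and
we claim no priority for the variance bound in Lemma \ref{l:var}.

The main new ingredient is Proposition \ref{p:bergman}, which handles
$\beta=2$. It rests on a nonlinear variant of Onsager's smearing argument
\cite{Ons,LO}. This variant was suggested by the lower bound for Donaldson's
functional \cite{Don} on a rank two extension of line bundles, and by the role
of such extensions in Gaw\c edzki's work \cite{Gaw}. The proof given here is a
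direct computation.

\subsection{Organization}

Section \ref{s:outline} sketches the argument, and Section \ref{s:pot} contains
the potential theory. In Section \ref{s:surf} we bound partition functions on a
compact Riemann surface and prove a version of Theorem \ref{t:main} in positive
genus. The inequalities in the plane are proved in Section \ref{s:plane}, and
their sharpness in Section \ref{s:sharp}. Section \ref{s:outlook} records a
Lieb--Oxford inequality and the question that remains open.

\section{Outline of the proof of Theorem \ref{t:main}}\label{s:outline}

The inequality \eqref{eq:main} is an upper bound, uniform in the potential
$\psi$, for
\[
\log Z_{N,\beta}[\psi]+mN\cF(\psi).
\]
By duality it suffices to treat smooth, strictly subharmonic potentials with
the same growth as $\psi_0$. When $\beta\le1$, the weight
$(1-\beta)\log|\Delta|^2$ is plurisubharmonic. The functional is then concave
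along K\"ahler geodesics, so its critical point $\psi_0$ is a maximum.

For $\beta>1$ the weight has the wrong sign. At $\beta=2$ we bound the integrand
pointwise instead. The potential $h$ of the point charges and their background
has infinite Dirichlet energy. We make it smooth by adding
$\log(1+|\zeta|^2)$, where $\zeta$ is a section of a line bundle of degree
$-2N$ with simple poles at the charges. The sum has non-negative energy, and
this gives an inequality involving only the residues of $\zeta$ and the $L^2$
norm of $\bar\partial\zeta$. Optimizing $\zeta$ bounds the integrand by a
product of Bergman functions. Each factor has integral $2N-1$, whatever the
potential. The range $1<\beta<2$ then follows from convexity in $\beta$.

\section{Potential theory on compact Riemann surfaces}\label{s:pot}

Let $X$ be a compact Riemann surface of genus $g$, with a smooth positive area
form $\mu_0$ of mass one. In a local coordinate put $dA:=d\lambda/\pi$ and
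$d^cu:=\frac1{2\pi}\operatorname{Im}\partial u$. Then
\[
dd^cu=u_{z\bar z}\,dA,\qquad du\wedge d^cu=|u_z|^2dA,\qquad
dd^c\log|z|^2=\delta_0,\qquad \|u\|^2=\int_Xdu\wedge d^cu.
\]
The Green function $G$ is defined by $-dd^cG(\cdot,y)=\delta_y-\mu_0$ and
$\int G(\cdot,y)\mu_0=0$. It is symmetric and bounded below. If $z$ is a
coordinate centered at $y$ with $\mu_0=dA$ at $y$, then
$G(\cdot,y)+\log|z|^2$ is smooth near $y$. Its value at $y$ is a continuous
function $r(y)$. Set
\[
H(x_1,\dots,x_N):=\sum_{i<j}G(x_i,x_j),\qquad
\cE(w):=\int w\,\mu_0-\frac12\|w\|^2,
\]
and let $\cH$ be the set of smooth $w$ with $\omega_w:=\mu_0+dd^cw>0$. The
energy of a probability measure $\mu$ is
\begin{equation}\label{eq:energy}
E(\mu):=\frac12\iint G\,\mu\otimes\mu=\frac12\|\mu-\mu_0\|_{H^{-1}}^2
=\sup_{w\in C^\infty(X)}\Big(\cE(w)-\int w\,\mu\Big).
\end{equation}

Suppose that $\mu$ has bounded density, and write $\mu=\mu_0+dd^c\varphi$.
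Approximating the density in $L^2$ by smooth positive densities shows that
$\varphi$ is a limit of elements of $\cH$, uniformly and in $H^1$. Integration
by parts gives
\begin{equation}\label{eq:legendre}
\cE(\varphi)-\int\varphi\,\mu=E(\mu).
\end{equation}

Call $v:X\to(-\infty,\infty]$ admissible if it is lower semicontinuous and
finite on a set of positive area. For such $v$ and for $u\in H^1(X)$ put
\[
F(v+u):=\inf_{E(\mu)<\infty}\Big(E(\mu)+\int v\,\mu+\langle u,\mu\rangle\Big),
\]
where the bracket pairs $H^1$ with $H^{-1}$. The infimum is finite, and for
$u=0$ it is attained at a unique probability measure $\mu_v$; see
\cite[\S3.2]{B}. The following inequality is also in \cite[\S3.2]{B}, with a
different proof.

\begin{lem}\label{l:quad}
$F(v+u)\ge F(v)+\langle u,\mu_v\rangle-\frac12\|u\|^2$.
\end{lem}

\begin{proof}
Let $\mu$ have finite energy and $\int v\,\mu<\infty$, and put
$y:=\|\mu-\mu_v\|_{H^{-1}}$. On the segment from $\mu_v$ to $\mu$, the
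functional $\nu\mapsto E(\nu)+\int v\,\nu$ is a quadratic polynomial. Its
leading coefficient is $y^2/2$ and its initial slope is non-negative. Therefore
\[
E(\mu)+\int v\,\mu+\langle u,\mu\rangle\ge F(v)+\langle u,\mu_v\rangle
+\tfrac12y^2-\|u\|y .
\]
Minimize the right side over $y$.
\end{proof}

\begin{lem}\label{l:dual}
Let $n>0$, and let $W$ be a bounded symmetric function on $X^N$ which is
positive almost everywhere. Put
$Z(f):=\int We^{-n\sum_if(x_i)}\mu_0^{\otimes N}$. If
$\log Z(w)\le C-nN\cE(w)$ for all $w\in\cH$, then
\[
\log Z(v+u)\le C-nNF(v+u)
\]
for all admissible $v$ and all $u\in H^1(X)$.
\end{lem}

\begin{proof}
Put $f=v+u$ and $A=\{|v|+|u|\le R\}$, with $R$ so large that $A$ has positive
area. Let $Z_A$ be the part of the integral $Z(f)$ over $A^N$. The normalized
integrand on $A^N$ is a symmetric probability measure, whose one-point marginal
$\mu=\mu_0+dd^c\varphi$ has bounded density. By approximation, the hypothesis
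holds for $\varphi$. Jensen's inequality gives
\[
\log Z_A-nN\int(\varphi-f)\mu\le\log Z(\varphi)\le C-nN\cE(\varphi).
\]
By \eqref{eq:legendre},
$\log Z_A\le C-nN\big(E(\mu)+\int f\mu\big)\le C-nNF(f)$. Let $R\to\infty$.
\end{proof}

\section{$\beta$-ensembles on compact Riemann surfaces}\label{s:surf}

\subsection{Upper bounds}

Fix $w\in C^\infty(X)$ and a holomorphic line bundle $M$ of degree $2N$. Give
$M$ a smooth metric, locally written $e^{-\Phi}$, with
\[
dd^c\Phi=2N(\mu_0+dd^cw).
\]
A section $f\,dz$ of $K_X+M$ has squared norm $\int|f|^2e^{-\Phi}dA$. If
$(f_j\,dz)$ is an orthonormal basis of $H^0(X,K_X+M)$, the Bergman function
$B_w$ is defined by $B_w\mu_0=\sum_j|f_j|^2e^{-\Phi}dA$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
\int_XB_w\,\mu_0=2N+g-1 .
\end{equation}

\begin{prop}\label{p:bergman}
For all distinct $x_1,\dots,x_N\in X$,
\[
\exp\Big(-2H(x)-2N\sum_iw(x_i)+2N^2\cE(w)\Big)\le
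\prod_{i=1}^Ne^{1+r(x_i)}B_w(x_i).
\]
\end{prop}

Fix the points. Near each $x_i$ choose a coordinate $z$ centered at $x_i$ with
$\mu_0=dA$ at $x_i$, and a holomorphic frame of $M$ with $\Phi(x_i)=0$. Put
\[
\cW:=2H(x)+2N\sum_iw(x_i)-2N^2\cE(w)+\sum_ir(x_i).
\]

\begin{lem}\label{l:key}
Let $\zeta$ be a smooth section of the dual bundle $M^*$ over
$X\setminus\{x_1,\dots,x_N\}$. Suppose that $\zeta-c_i/z$ extends smoothly
across $x_i$, where $c_i\ne0$. Then
\[
\sum_i\log|c_i|^2\le\cW+\int_{X\setminus\{x_1,\dots,x_N\}}
|\zeta_{\bar z}|^2e^{\Phi}dA .
\]
\end{lem}

\begin{proof}
Introduce the global functions
\[
h:=-\sum_iG(\cdot,x_i)-Nw,\qquad t:=|\zeta|^2e^\Phi,\qquad \ell:=\log(1+t),
\]
and, locally,
\[
a:=|\zeta_z+\Phi_z\zeta|\,e^{\Phi/2},\qquad b:=|\zeta_{\bar z}|\,e^{\Phi/2}.
\]
The forms $a^2dA$ and $b^2dA$ are globally defined off the poles. We have
$dd^ch=\sum_i\delta_{x_i}-\frac12dd^c\Phi$. Near $x_i$, with $\theta=\arg z$,
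\begin{gather*}
h=\log|z|^2+h_i+O(|z|),\qquad
h_i:=-r(x_i)-\sum_{j\ne i}G(x_i,x_j)-Nw(x_i),\\
\ell=-\log|z|^2+\log|c_i|^2+O(|z|),\qquad
d^ch=\frac{d\theta}{2\pi}+\text{a bounded form}.
\end{gather*}
Let $X_\epsilon$ be the complement of the $N$ discs $\{|z|<\epsilon\}$, and put
$T_\epsilon:=\sum_i\log|c_i|^2-N\log\epsilon^2$. We expand the inequality
\begin{equation}\label{eq:square}
0\le\int_{X_\epsilon}d(h+\ell)\wedge d^c(h+\ell)
\end{equation}
as $\epsilon\to0$.

\emph{Step 1: the energy of $h$.} By Stokes' theorem,
\[
\int_{X_\epsilon}dh\wedge d^ch=-N\log\epsilon^2-\sum_ih_i
+N\int_Xh\,(\mu_0+dd^cw)+o(1).
\]
Here $\int h\,\mu_0=-N\int w\,\mu_0$, and
\[
\int h\,dd^cw=\int w\,dd^ch=\sum_iw(x_i)-N\int w\,\mu_0+N\|w\|^2 .
\]
Hence
\begin{equation}\label{eq:hh}
\int_{X_\epsilon}dh\wedge d^ch=\cW-N\log\epsilon^2+o(1).
\end{equation}

\emph{Step 2: the mixed term.} Again by Stokes' theorem,
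\[
2\int_{X_\epsilon}d\ell\wedge d^ch=-2T_\epsilon
+\int_{X_\epsilon}\ell\,dd^c\Phi+o(1).
\]
Where $\zeta\ne0$, the form $\xi:=d\zeta/\zeta+\partial\Phi$ is independent of
the frame. Put $\alpha:=\frac1{2\pi}\operatorname{Im}\xi$. Then
$d\alpha=dd^c\Phi$ and $dt=2t\operatorname{Re}\xi$. Writing
$\xi=\xi_1dz+\xi_2d\bar z$, we have
$\operatorname{Re}\xi\wedge\operatorname{Im}\xi
=(|\xi_1|^2-|\xi_2|^2)d\lambda$. Thus $dt\wedge\alpha=(a^2-b^2)dA$, and
\[
d(\ell\alpha)=\ell\,dd^c\Phi+\frac{a^2-b^2}{1+t}\,dA .
\]
Both $t\alpha$ and $\ell/t$ extend smoothly across the zeros of $\zeta$, so
$\ell\alpha$ is smooth on $X_\epsilon$. The last identity holds on the closure
of $\{\zeta\ne0\}$ by continuity, and on its complement both sides vanish. Near
$x_i$ the form $\alpha+d\theta/2\pi$ is bounded, so
$\int_{X_\epsilon}d(\ell\alpha)=T_\epsilon+o(1)$. We obtain
\begin{equation}\label{eq:hl}
2\int_{X_\epsilon}d\ell\wedge d^ch=-T_\epsilon
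+\int_{X_\epsilon}\frac{b^2-a^2}{1+t}\,dA+o(1).
\end{equation}

\emph{Step 3: the energy of $\ell$.} Since
$t_z=\big(\bar\zeta(\zeta_z+\Phi_z\zeta)
+\zeta\overline{\zeta_{\bar z}}\big)e^\Phi$, we have $|t_z|^2\le t(a+b)^2$.
Moreover,
\[
(1+t)(a^2+tb^2)-t(a+b)^2=(a-tb)^2\ge0 .
\]
Consequently
\begin{equation}\label{eq:ll}
d\ell\wedge d^c\ell=\frac{|t_z|^2}{(1+t)^2}\,dA\le\frac{a^2+tb^2}{1+t}\,dA .
\end{equation}

Insert \eqref{eq:hh}--\eqref{eq:ll} in \eqref{eq:square}. The terms containing
$a$ cancel, as do those containing $\log\epsilon$. What is left is
$0\le\cW-\sum_i\log|c_i|^2+\int_{X_\epsilon}b^2dA+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bergman}]
Given non-zero $c_1,\dots,c_N$, define a functional on $H^0(X,K_X+M)$ by
$L_c(f):=\sum_ic_if(x_i)$. Let $k\,dz$ be the holomorphic section representing
it, so that $L_c(f)=\int f\bar ke^{-\Phi}dA$.

Let $\zeta_1$ be the sum of the local sections $c_i/z$, each multiplied by a
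cutoff equal to one near $x_i$. Off the poles, $\bar\partial\zeta_1$ agrees
with a form $\eta\,d\bar z$ which is smooth on $X$. The Cauchy--Pompeiu formula
gives $\int f\eta\,dA=-L_c(f)$. Hence the $M^*$-valued form
$(\eta+\bar ke^{-\Phi})d\bar z$ annihilates $H^0(X,K_X+M)$. By Serre duality it
equals $\bar\partial\zeta_2$ for a smooth section $\zeta_2$ of $M^*$.

The section $\zeta=\zeta_1-\zeta_2$ satisfies
$\zeta_{\bar z}=-\bar ke^{-\Phi}$ off the poles, so Lemma \ref{l:key} gives
\[
\sum_i\log|c_i|^2\le\cW+\|L_c\|^2 .
\]
Now average over the arguments of the $c_i$. The functional $f\mapsto f(x_i)$
has squared norm $B_w(x_i)$, so
\[
\sum_i\big(\log|c_i|^2-|c_i|^2B_w(x_i)\big)\le\cW .
\]
Maximizing over the $|c_i|$ shows that $B_w(x_i)>0$ and that
$-\sum_i(1+\log B_w(x_i))\le\cW$.
\end{proof}

\subsection{Lower bounds and relative entropy}

We place one particle in each cell of a partition into sets of equal mass. For
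the uniform measure this device is classical; see \cite{RSZ}. A space-filling
curve lets us use it for an arbitrary measure.

Fix a continuous surjection $\gamma:[0,1]\to X$ and a constant $C_0$ with
\begin{equation}\label{eq:curve}
e^{-G(\gamma(t),\gamma(t'))}\le C_0|t-t'|.
\end{equation}
Since $e^{-G}$ is comparable to the squared distance, we can take Hilbert's
curve, which is $\frac12$-H\"older, followed by a Lipschitz map of the unit
square onto $X$.

\begin{lem}\label{l:lower}
Let $\mu$ be a probability measure of finite entropy and energy. There is a
product probability measure $Q=\nu_1\otimes\dots\otimes\nu_N$ with
$\sum_i\nu_i=N\mu$ such that
\begin{equation}\label{eq:HQ}
\int H\,dQ\le N^2E(\mu)-\frac N2\log\frac N{C_0},
\end{equation}
and, for every symmetric function $f$ that is bounded above or below,
\begin{equation}\label{eq:jensen}
\log\int e^f\mu_0^{\otimes N}\ge\int f\,dQ-N(D(\mu)+1).
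\end{equation}
\end{lem}

\begin{proof}
The map $\tau(x):=\min\gamma^{-1}(x)$ is Borel and injective, so $\tau_*\mu$
has no atoms. Divide $[0,1]$ into intervals $I_1,\dots,I_N$ of
$\tau_*\mu$-measure $1/N$. Put $A_i:=\tau^{-1}(I_i)$ and
$\nu_i:=N1_{A_i}\mu$. By \eqref{eq:curve},
$E(\nu_i)\ge-\frac12\log(C_0|I_i|)$. Since $\sum_i|I_i|=1$, concavity of the
logarithm gives
\[
\int H\,dQ=N^2E(\mu)-\sum_iE(\nu_i)\le N^2E(\mu)+\frac N2\log\frac{C_0}N .
\]
The $N!$ permuted copies of $A_1\times\dots\times A_N$ are disjoint. By symmetry
and Jensen's inequality, the left side of \eqref{eq:jensen} is therefore at
least $\log N!+\int f\,dQ-\sum_iD(\nu_i)$. Finally,
$\sum_iD(\nu_i)=ND(\mu)+N\log N$ and $\log N!\ge N\log N-N$.
\end{proof}

\subsection{The main result in positive genus}

This subsection is not used later. Let $g\ge1$, and let $\mu_0$ be the Arakelov
measure $\frac i{2g}\sum_j\sigma_j\wedge\bar\sigma_j$, where $(\sigma_j)$ is an
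orthonormal basis of holomorphic one-forms. Let $L$ be a line bundle of degree
$N+g-1$, with $N\ge g$, and let $\Psi_1,\dots,\Psi_N$ be a basis of $H^0(X,L)$.
Fix a metric $|\cdot|_0$ on $L$ whose curvature is proportional to $\mu_0$. Any
other metric can be written $|\cdot|_0^2e^{-Nv}$. Its $\beta$-ensemble, as in
\cite[\S4.1]{B}, is the probability measure proportional to
\[
|\det\Psi_i(x_j)|_0^{2\beta}\,e^{-\beta N\sum_iv(x_i)}\mu_0^{\otimes N}.
\]

\begin{thm}\label{t:surface}
There is a constant $C$, depending only on $X$, such that for $0<\beta\le2$,
$N\ge g$, admissible $v$ and $u\in H^1(X)$,
\[
\frac1{\beta N^2}\log\E\big(e^{-\beta N^2U_N}\big)\le-F(v+u)+F(v)
+\frac{C(D(\mu_v)+1)}{\beta N}.
\]
\end{thm}

\begin{proof}
We may assume that $D(\mu_v)<\infty$. We use the bosonization formula
\cite[\S3]{Fal}:
\[
|\det\Psi_i(x_j)|_0^2=c\,\vartheta\Big(L-\sum_ix_i\Big)e^{-H(x)}.
\]
Here $c>0$ is independent of $x$. The bounded function $\vartheta$ on
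$\Pic^{g-1}(X)$ is the squared norm of the section defining the theta divisor,
for a fixed metric with translation invariant curvature. Define $Z$ as in Lemma
\ref{l:dual}, with $W=\vartheta^\beta e^{-\beta H}$ and $n=\beta N$. The
expectation in the theorem is $Z(v+u)/Z(v)$.

\emph{Step 1: the numerator.} Raise Proposition \ref{p:bergman} to the power
$\beta/2$ and integrate. Since $\beta\le2$, Jensen's inequality and
\eqref{eq:RR} give $\int B_w^{\beta/2}\mu_0\le(3N)^{\beta/2}$. Lemma
\ref{l:dual} then yields
\[
\log Z(v+u)\le-\beta N^2F(v+u)+\frac{\beta N}2\log N+CN .
\]

\emph{Step 2: the theta factor.} Fix $x_{g+1},\dots,x_N$. The map
$(x_1,\dots,x_g)\mapsto L-\sum_ix_i$ onto $\Pic^{g-1}(X)$ has degree $g!$. Let
$J$ be its Jacobian with respect to $\mu_0^{\otimes g}$ and Haar measure. It is
the squared norm of a non-zero holomorphic section, and it does not depend on
$L$ or on the fixed points. For $q>1$ and $\eta>0$, H\"older's inequality gives
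\[
\int_{X^g}\vartheta^{-\eta}\mu_0^{\otimes g}\le
\Big(g!\int_{\Pic^{g-1}(X)}\vartheta^{-q\eta}\Big)^{1/q}
\Big(\int_{X^g}J^{-1/(q-1)}\mu_0^{\otimes g}\Big)^{1-1/q}.
\]
Small negative powers of non-zero holomorphic functions are locally integrable.
So the right side is finite if we first take $q$ large and then $\eta$ small.
Thus $\int\vartheta^{-\eta}\mu_0^{\otimes N}\le C$. Take $Q$ from Lemma
\ref{l:lower} with $\mu=\mu_v$. Then \eqref{eq:jensen} with
$f=-\eta\log\vartheta$ gives $\int\log\vartheta\,dQ\ge-CN(D(\mu_v)+1)$.

\emph{Step 3: the denominator.} Apply \eqref{eq:jensen} to the logarithm of the
integrand of $Z(v)$. With \eqref{eq:HQ} and Step 2 this gives
\[
\log Z(v)\ge-\beta N^2F(v)+\frac{\beta N}2\log N-CN(D(\mu_v)+1).
\]
Subtract this from the bound in Step 1.
\end{proof}

\section{The Coulomb gas in the plane}\label{s:plane}

\subsection{Passing to the Riemann sphere}\label{s:compact}

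From now on $X=\C\cup\{\infty\}$ and $\mu_0=dd^c\psi_0$. Put
\[
s(z,z'):=\frac{|z-z'|^2}{(1+|z|^2)(1+|z'|^2)}.
\]
This is a quarter of the squared chordal distance on the unit sphere. Under
$\mu_0$, the function $s(z,\cdot)$ is uniformly distributed on $[0,1]$. Hence
\[
G=-\log s-1,\qquad r\equiv-1 .
\]
The function $v:=\phi-\psi_0$ extends to an admissible function on $X$. As in
\cite[\S5.1]{B}, we have $H^1(\C)=H^1(X)$, $\cF(\phi+u)=F(v+u)+\frac12$ and
$\mu_\phi=\mu_v$. Also $F(0)=0$. Up to a factor depending only on $N$ and
$\beta$, the partition function $Z_{N,\beta}[\phi]$ equals
\[
Z_\beta(v):=\int_{X^N}e^{-\beta H-m\sum_iv(x_i)}\mu_0^{\otimes N}.
\]
For $w\in\cH$ set
\[
S(\beta,w):=\log Z_\beta(w)+mN\cE(w),\qquad m=\beta(N-1)+2 .
\]
Proposition \ref{p:bergman} and \eqref{eq:RR} give
\begin{equation}\label{eq:two}
S(2,w)\le N\log(2N-1).
\end{equation}
By rotation invariance $B_0\equiv2N-1$, so the same proposition also gives
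\begin{equation}\label{eq:ground}
-H\le\frac N2\log(2N-1).
\end{equation}

\subsection{The case $\beta\le1$}

For $w\in\cH$ and real smooth $f$, define $|\partial f|_w^2$ by
$|\partial f|^2_w\,\omega_w=df\wedge d^cf$. Write $\E_w$ and $\Var_w$ for the
mean and variance in the gas with $\phi=\psi_0+w$.

\begin{lem}\label{l:var}
If $0<\beta\le1$, then
$\Var_w\big(\sum_if(x_i)\big)\le\frac1m\E_w\sum_i|\partial f|_w^2(x_i)$.
\end{lem}

\begin{proof}
We use the H\"ormander--Demailly estimate \cite{Dem} in the following form. Let
$Y$ be a projective manifold of dimension $N$ with a K\"ahler form $\Omega$.
Let $e^{-\Psi}$ be a possibly singular metric on a line bundle over $Y$, with
$i\partial\bar\partial\Psi\ge\Omega$. Then every $\bar\partial$-closed
bundle-valued $(N,1)$-form $\eta$ of finite norm equals $\bar\partial\sigma$
for some $\sigma$ with
$\int|\sigma|^2e^{-\Psi}\le\int|\eta|_\Omega^2e^{-\Psi}$.

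Take $Y=X^N$, $\psi=\psi_0+w$, and
\[
\Psi:=m\sum_j\psi(z_j)+(1-\beta)\log|\Delta|^2,\qquad
\Omega:=m\sum_ji\partial\bar\partial\psi(z_j).
\]
The polynomial $\Delta$ is a section of $\mathcal O(N-1)^{\boxtimes N}$, and
$m+(1-\beta)(N-1)=N+1$. So $\Psi$ defines a metric on
$\mathcal O(N+1)^{\boxtimes N}$, and $i\partial\bar\partial\Psi\ge\Omega$
because $\beta\le1$. The holomorphic $N$-forms with values in this bundle
correspond to the polynomials of degree at most $N-1$ in each variable. The
Gibbs measure is proportional to $|\Delta|^2e^{-\Psi}d\lambda^{\otimes N}$.

Let $T:=\sum_if(x_i)-\E_w\sum_if(x_i)$. Let $\sigma$ be the solution of
$\bar\partial\sigma=\bar\partial(T\Delta)$ given by the estimate. Then
$P:=\sigma-T\Delta$ is holomorphic and has finite norm. Its antisymmetrization
is divisible by $\Delta$, and so is a constant multiple of $\Delta$ by the
degree bound. Since $T\Delta$ is antisymmetric, $\Psi$ is symmetric and
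$\E_wT=0$, it follows that $P$ is orthogonal to $T\Delta$. Therefore
\[
\int T^2|\Delta|^2e^{-\Psi}\le\int|\sigma|^2e^{-\Psi}\le
\frac1m\int\sum_i|\partial f|_w^2(x_i)\,|\Delta|^2e^{-\Psi}.\qedhere
\]
\end{proof}

\begin{prop}\label{p:hot}
If $0<\beta\le1$, then $S(\beta,w)\le S(\beta,0)$ for all $w\in\cH$.
\end{prop}

\begin{proof}
By Chen's theorem on approximate geodesics \cite{Chen}, for each small
$\epsilon>0$ there is a smooth path $(w_t)_{0\le t\le1}$ in $\cH$ from $0$ to
$w$ with
\[
\big(\ddot w_t-|\partial\dot w_t|^2_{w_t}\big)\,\omega_{w_t}=\epsilon\mu_0 .
\]
Along this path, $\frac d{dt}\cE(w_t)=\int\dot w_t\,\omega_{w_t}$ and
$\frac{d^2}{dt^2}\cE(w_t)=\int\ddot w_t\,\omega_{w_t}-\|\dot w_t\|^2=\epsilon$.
By Lemma \ref{l:var},
\[
\frac{d^2}{dt^2}\log Z_\beta(w_t)
=m^2\Var_{w_t}\Big(\sum_i\dot w_t(x_i)\Big)
-m\,\E_{w_t}\sum_i\ddot w_t(x_i)\le0 .
\]
At $t=0$ the gas is rotation invariant, so its one-point marginal is $\mu_0$.
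The first derivative of $S(\beta,w_t)$ therefore vanishes there. Hence
$S(\beta,w)\le S(\beta,0)+mN\epsilon/2$. Let $\epsilon\to0$.
\end{proof}

\subsection{The case $1\le\beta\le2$}

\begin{prop}\label{p:warm}
If $1\le\beta\le2$, then $S(\beta,w)\le S(\beta,0)+\frac32(\beta-1)N$ for all
$w\in\cH$.
\end{prop}

\begin{proof}
Since $m$ is affine in $\beta$, H\"older's inequality shows that $S$ is convex
in $\beta$. Using Proposition \ref{p:hot} and \eqref{eq:two} for the first line
below, we get
\begin{align*}
S(\beta,w)&\le(2-\beta)S(1,0)+(\beta-1)N\log(2N),\\
S(\beta,0)&\ge S(1,0)+(\beta-1)\,\partial_\beta S(1,0).
\end{align*}
It remains to show that
\begin{equation}\label{eq:num}
N\log(2N)-S(1,0)-\partial_\beta S(1,0)\le\tfrac32N .
\end{equation}
Orthogonality of the monomials gives
\[
Z_1(0)=e^{N(N-1)/2}N!\prod_{j=0}^{N-1}\frac{j!\,(N-1-j)!}{N!}
=\prod_{n=1}^N\frac{e^{n-1}n!}{n^n},
\]
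where the second equality follows by induction on $N$. By Stirling's
inequality the $n$th factor is at least $\sqrt{2\pi n}/e$. Hence
$S(1,0)\ge\frac N2\log(2\pi N)-\frac32N$.

For $\beta=1$ and $w=0$ the gas is determinantal, with two-point function
$N^2(1-(1-s)^{N-1})$ relative to $\mu_0^{\otimes2}$. So
\[
\partial_\beta S(1,0)=-\E_0H=\frac{N^2}2\int_0^1(1-s)^{N-1}(-\log s-1)\,ds
=\frac N2\Big(\sum_{n=1}^N\frac1n-1\Big).
\]
The harmonic sum exceeds $\log N+0.57$. Thus the left side of \eqref{eq:num} is
at most
\[
N\big(\log2+2-\tfrac12\log(2\pi)-0.285\big)<\tfrac32N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of Corollary \ref{c:gauss}]
Propositions \ref{p:hot} and \ref{p:warm}, together with Lemma \ref{l:dual},
give
\[
\log Z_\beta(v+u)\le\log Z_\beta(0)+\tfrac32(\beta-1)_+N-mNF(v+u).
\]
Since $\E(e^{-mNU_N})=Z_\beta(v+u)/Z_\beta(v)$, this is \eqref{eq:main}.
Replace $u$ by $-tu$ and apply Lemma \ref{l:quad}:
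\[
\log\E\big(e^{mNt(U_N-\bar u)}\big)\le
mN\big(\tfrac12t^2\|u\|^2+\varepsilon_{N,\beta}[\phi]\big).
\]
The choice $t=1/m$ gives the first assertion of the corollary. Markov's
inequality with $t=\pm\delta/\|u\|^2$ gives the second.
\end{proof}

\subsection{The estimate of the error term}

We first compute a constant $C_0$ for the sphere. If
$4^{-n-1}<|t-t'|\le4^{-n}$, Hilbert's curve sends $t$ and $t'$ into squares of
side $2^{-n}$ that coincide or share an edge. The squared distance between the
images is then at most $5\cdot4^{-n}\le20|t-t'|$. Longitude and latitude give a
$2\pi$-Lipschitz map of the unit square onto the unit sphere. So
\eqref{eq:curve} holds with $C_0=20e\pi^2$, and $\log(2C_0)<7$.

Suppose that $D(\mu_v)<\infty$. Apply Lemma \ref{l:lower} with $\mu=\mu_v$ and
$f=-\beta H-m\sum_iv(x_i)$. Since $mN=\beta N^2+(2-\beta)N$, we get, for every
$\beta>0$,
\begin{equation}\label{eq:lower}
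\log Z_\beta(v)+mNF(v)\ge\frac{\beta N}2\log(2N)
-N\Big(D(\mu_v)+1+\frac72\beta+(\beta-2)E(\mu_v)\Big).
\end{equation}
By \eqref{eq:ground}, $\log Z_\beta(0)\le\frac{\beta N}2\log(2N)$. As
$E(\mu_v)\ge0$, it follows for $\beta\le2$ that
\[
m\,\varepsilon_{N,\beta}[\phi]\le D(\mu_v)+1+\tfrac72\beta
+\tfrac32(\beta-1)_+\le D(\mu_v)+10 .
\]
Also $m\ge\beta N$ in this range. This proves \eqref{eq:error} and completes
the proof of Theorem \ref{t:main}.\qed

\subsection{The case $\beta\ge2$: proof of Theorem \ref{t:cold}}

\emph{Step 1: if $w$ is smooth and $\mu_0+dd^cw\le\Lambda\mu_0$, then
$B_w\le2N\Lambda$.} After a rotation it suffices to consider $z=0$. Take
$\Phi=2N(\psi_0+w)$. For holomorphic $f$ the function
$|f|^2e^{2N\Lambda\psi_0-\Phi}$ is subharmonic on $\C$. The sub-mean inequality
on circles gives
\[
\int|f|^2e^{-\Phi}dA\ge|f(0)|^2e^{-\Phi(0)}\int e^{-2N\Lambda\psi_0}dA
=\frac{|f(0)|^2e^{-\Phi(0)}}{2N\Lambda-1},
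\]
which proves the claim.

\emph{Step 2: a pointwise bound.} Write $\mu_v=\mu_0+dd^c\varphi$, with
$\int\varphi\,\mu_v=\int v\,\mu_v$. Then $\cE(\varphi)=F(v)$ by
\eqref{eq:legendre}. Varying $\mu_v$ towards a probability measure $\nu$ of
bounded density gives $\int(v-\varphi)\nu\ge0$. So $v\ge\varphi$ almost
everywhere.

Apply Proposition \ref{p:bergman} and Step 1 to the heat regularizations of
$\frac{N-1}N\varphi$, and pass to the limit. By concavity,
$\cE(\frac{N-1}N\varphi)\ge\frac{N-1}N\cE(\varphi)$. We obtain, almost
everywhere,
\begin{equation}\label{eq:fekete}
H+(N-1)\sum_iv(x_i)\ge N(N-1)F(v)-\frac N2\log(2N\Lambda).
\end{equation}

\emph{Step 3: conclusion.} Since $m=2N+(\beta-2)(N-1)$, we can write
\[
\beta H+m\sum_iv(x_i)=\Big(2H+2N\sum_iv(x_i)\Big)
+(\beta-2)\Big(H+(N-1)\sum_iv(x_i)\Big).
\]
Bound the second bracket by \eqref{eq:fekete}. For the first, \eqref{eq:two}
and Lemma \ref{l:dual} give $\log Z_2(v+u)\le N\log(2N)-2N^2F(v+u)$. Hence
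\begin{multline*}
\log\big(Z_\beta(v)\,\E(e^{-2N^2U_N})\big)\le-2N^2F(v+u)-(\beta-2)N(N-1)F(v)\\
+\frac{\beta N}2\log(2N)+\frac{(\beta-2)N}2\log\Lambda .
\end{multline*}
We have $D(\mu_v)\le\log\Lambda$. Also $E(\mu_v)\le\frac12\log\Lambda$, because
\[
\int G(x,\cdot)\mu_v\le\Lambda\int_0^{1/\Lambda}(-\log s-1)\,ds=\log\Lambda .
\]
Subtracting \eqref{eq:lower} therefore yields
\[
\log\E(e^{-2N^2U_N})\le2N^2\big(F(v)-F(v+u)\big)
+N\big((\beta-1)\log\Lambda+\tfrac72\beta+1\big).
\]
For $\beta\ge2$ the last term is at most $\beta N(\log\Lambda+4)$.\qed

\section{Sharpness}\label{s:sharp}

We prove Theorem \ref{t:sharp}. Let $z_0$ be a point at which $\phi$ is finite
and continuous.

\subsection{The additive constant}

Put $R[\psi]:=\frac1{mN}\log Z_{N,\beta}[\psi]+\cF(\psi)$. The smallest constant
in \eqref{eq:main} is $\sup_uR[\phi+u]-R[\phi]$. So part (1) follows from
Theorem \ref{t:main} once we show that $\sup_uR[\phi+u]\ge R[\psi_0]$.

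For $\rho>0$ let $\psi^\rho:=\log(\rho^2+|z-z_0|^2)$. The substitution
$z=z_0+\rho z'$ gives
\[
Z_{N,\beta}[\psi^\rho]=\rho^{-mN}Z_{N,\beta}[\psi_0],\qquad
\cF(\psi^\rho)=\cF(\psi_0)+\log\rho .
\]
Thus $R[\psi^\rho]=R[\psi_0]$. Given $\delta>0$, choose $\chi\in C^\infty(X)$
such that $v+\chi\ge0$ on $X$ and $v+\chi\le\delta$ on a disc around $z_0$.
This is possible because $v$ is bounded below and continuous at $z_0$.

Take $u=\chi+\psi^\rho-\psi_0$, which is smooth on $X$. Then
$\phi+u=\psi^\rho+v+\chi$, so $\cF(\phi+u)\ge\cF(\psi^\rho)$. In the gas with
potential $\psi^\rho$, all particles lie in the chosen disc with probability
tending to one as $\rho\to0$. Hence
\[
Z_{N,\beta}[\phi+u]\ge(1-o(1))e^{-mN\delta}Z_{N,\beta}[\psi^\rho],
\]
and $R[\phi+u]\ge R[\psi_0]-\delta-o(1)$. This proves (1).

\subsection{The coefficient of the Dirichlet norm}

Suppose that the supremum in (3) is finite; for the moment we make no
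assumption on $\mu_\phi$. Choose $\rho_0$ so that $\phi$ is bounded on
$\{|z-z_0|\le\rho_0\}$. For $\rho<\rho_0$ put
\[
u_\rho:=\Big(\log\frac{\rho_0^2}{\max\{|z-z_0|^2,\rho^2\}}\Big)_+,\qquad
T:=\log\frac{\rho_0^2}{\rho^2}.
\]
Then $\|u_\rho\|^2=T$. As $\rho\to0$ we have $\bar u_\rho=O(\sqrt T)$, because
$\mu_\phi$ has finite energy and $\int u_\rho\,\mu_0$ stays bounded.

Fix $1\le k\le N$ and let $m_k:=\beta(k-1)+2$. Place $k$ particles in
$\{|z-z_0|<\rho\}$, at mutual distances comparable to $\rho$. Place the others
in fixed disjoint closed discs in $\{0<|z-z_0|<\rho_0\}$. This event has
probability at least $c\rho^{2k+\beta k(k-1)}=c'e^{-km_kT/2}$, with $c,c'>0$
independent of $\rho$. For $u=m_ku_\rho$ we have $NU_N\ge km_kT$ on the event.
Therefore
\[
\log\E\big(e^{N(U_N-\bar u)}\big)-\frac\kappa2\|u\|^2\ge
\frac{m_k}2(k-\kappa m_k)\,T-O(\sqrt T).
\]
It follows that $\kappa\ge k/m_k$. The choices $k=1$ and $k=N$ give
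$\kappa\ge\max\{1/2,N/m\}$.

If $\beta>2$ and $N\ge2$, then $N/m<1/2$. By Lemma \ref{l:quad}, the inequality
\eqref{eq:main} with any finite constant would allow $\kappa=N/m$. This proves
(2).

It remains to prove sufficiency in (3). For $\beta\le2$ the maximum is $N/m$,
and Corollary \ref{c:gauss} applies. For $\beta\ge2$ the maximum is $1/2$.
Apply Theorem \ref{t:cold} to $-u/(2N)$ and use Lemma \ref{l:quad}. This gives
\[
\log\E\big(e^{N(U_N-\bar u)}\big)\le\tfrac14\|u\|^2+\beta N(\log\Lambda+4),
\]
as required.\qed

\section{Outlook}\label{s:outlook}

Proposition \ref{p:bergman} also gives a logarithmic analogue of the
Lieb--Oxford inequality \cite{LO}.

\begin{cor}
Let $X$ be the sphere, and let $P$ be a symmetric probability measure on $X^N$
whose one-point marginal $\mu$ has finite entropy. Then
\[
\int H\,dP\ge N^2E(\mu)-\frac N2\big(D(\mu)+\log(2N-1)\big).
\]
\end{cor}

\begin{proof}
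Integrate the logarithm of the inequality in Proposition \ref{p:bergman}
against $P$. By Jensen's inequality and \eqref{eq:RR},
$\int\log B_w\,\mu\le D(\mu)+\log(2N-1)$. Now take the supremum over $w$ and
use \eqref{eq:energy}.
\end{proof}

For $N=1$ this is the sharp logarithmic Hardy--Littlewood--Sobolev inequality
$2E\le D$. The corollary also explains the threshold $\beta=2$. Concentrating
the gas costs entropy at least $ND(\mu)$, and correlations recover at most the
fraction $\beta/2$ of this.

We do not know whether the term $3(\beta-1)_+/(2m)$ can be removed from
\eqref{eq:eps}, that is, whether \eqref{eq:onofri} holds for $1<\beta\le2$.
For $N=\beta=2$, on the unit sphere in $\mathbb R^3$, it would read
\[
\log\Big(\frac34\iint(1-x\cdot y)^2e^{u(x)+u(y)}\mu_0\otimes\mu_0\Big)
\le2\bar u+\frac14\|u\|^2 .
\]
If $\int xe^u\mu_0=0$, the left side is at least $2\log\int e^u\mu_0$. This one
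case would thus already strengthen the Chang--Yang conjecture, which was proved
by Gui and Moradifam \cite{GM}.

\end{document}
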